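\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\def \cL {\mathcal L}
\def \cP {\mathcal P}
\def \id {{\rm Id}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The contraction problem for the exponential measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Isotropic log-concave measures are now known to concentrate as well as a product of
exponential measures, which raises the question of whether they are images of such a product
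under maps with a universal Lipschitz constant. We show that for finite products the answer
is negative, and that the optimal Lipschitz constant in $\RR^n$ has order $\sqrt n$.
A polynomial obstruction persists for convex bodies, and the Kim-Milman contraction theorem
does not extend from unconditional to even perturbations of the exponential measure.
\end{abstract}

\section{Introduction}

A measure which is the image of a product measure under a Lipschitz map inherits its
concentration, spectral and isoperimetric properties. In this paper we determine how much
of the theory of log-concave measures can be obtained in this way.

\medskip
A probability measure on $\RR^n$ is {\it log-concave} if it has a density $e^{-V}$
with $V:\RR^n\to\RR\cup\{+\infty\}$ convex. It is {\it isotropic} if it is centered with
identity covariance, and {\it unconditional} if it is invariant under changes of
sign of the coordinates. A convex body is called isotropic or unconditional when its uniform
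probability measure is. We write $C_P(\mu)$ for the Poincar\'e constant of $\mu$, the best constant in
the inequality $\var_\mu(f)\leq C_P(\mu)\int|\nabla f|^2\,d\mu$. The {\it exponential measure} $\lambda^m$
on $\RR^m$ has density $2^{-m}e^{-\|x\|_1}$, and $C_P(\lambda^m)=4$.
For probability measures $\nu$ on $\RR^m$ and $\mu$ on $\RR^n$, put
$$
 \cL(\nu,\mu)=\inf\big\{L\,;\,\text{some $L$-Lipschitz map }T:\RR^m\to\RR^n
 \text{ pushes $\nu$ forward to $\mu$}\big\}.
$$
Lipschitz constants always refer to the Euclidean norm $|\cdot|$, and $c,C,c_0,C_1$, etc.\ denote
positive universal constants. By the chain rule,
\begin{equation}
 C_P(\mu)\leq 4\,\cL(\lambda^m,\mu)^2.
 \label{eq_transfer}
\end{equation}

\medskip
Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that the left-hand side of \eqref{eq_transfer}
is bounded over all isotropic log-concave measures, and this is now a theorem.
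It is natural to ask for the stronger statement that the right-hand side is bounded
as well. Is every isotropic log-concave measure on $\RR^n$ the image of $\lambda^n$, or at least
of some $\lambda^m$, under a $C$-Lipschitz map? We call this the {\it contraction problem}.
On the real line the answer is affirmative. Our main theorem gives the order of magnitude in every dimension:

\begin{theorem}
\label{thm_main}
Let $n\geq1$. Every isotropic log-concave probability measure $\mu$ on $\RR^n$ satisfies
$$
 \cL(\lambda^n,\mu)\leq C\sqrt n.
$$
On the other hand, there is an isotropic, unconditional, log-concave probability measure $\mu_n$ on $\RR^n$
such that
$$
 \cL(\lambda^m,\mu_n)\geq c\sqrt n\qquad\text{for all }m\geq1.
$$
\end{theorem}

Thus the best uniform estimate that \eqref{eq_transfer} can provide is $C_P(\mu)\leq Cn$, which is
the bound already proved in \cite{KLS}.

\medskip
The obstruction is not specific to the exponential measure, nor to targets of unbounded support.
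Let $\cP(m,\ell)$ be the class of product measures $\nu=\nu_1\otimes\cdots\otimes\nu_r$ on $\RR^m$,
where each $\nu_i$ is an absolutely continuous probability measure on a space of dimension at most $\ell$,
with $C_P(\nu_i)\leq4$.

\begin{theorem}
\label{thm_lower}
For every $n\geq2$ there are an isotropic, unconditional, log-concave measure $\mu_n$ and an isotropic,
unconditional convex body $K_n$ in $\RR^n$ with the following property.
For all $m\geq2$, $\ell\geq1$ and $\nu\in\cP(m,\ell)$,
$$
 \cL(\nu,\mu_n)\geq c\sqrt{\frac n\ell}
 \qquad\text{and}\qquad
 \cL(\nu,\mu_{K_n})\geq \frac{c\,n^{1/3}}{\sqrt{\ell\log m}},
$$
where $\mu_{K_n}$ is the uniform probability measure on $K_n$.
\end{theorem}

By \cite[Theorem~1.1]{BKL}, any isotropic log-concave measure has Poincar\'e constant at most $C$.
After a dilation, Theorem~\ref{thm_lower} therefore applies to all finite products of isotropic
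log-concave measures of dimension at most $\ell$. Such a product can be mapped onto $\mu_n$ with a universal
Lipschitz constant only if one of its factors has dimension at least $cn$.

\medskip
The prototype for statements of this kind is Caffarelli's theorem \cite{Caf}: if $W$ is convex, then the
probability measure proportional to $e^{-W}\gamma_n$ is a $1$-Lipschitz image of the
standard Gaussian measure $\gamma_n$. See E.~Milman \cite{EMspec} for spectral consequences.
Kim and Milman \cite{KM} introduced a transport map built from the heat flow, and used it to treat
other reference measures. For the exponential measure, their theorem says that the probability measure
$\mu_W$ with density proportional to
$$
 \exp\big(-\|x\|_1-W(x)\big)\qquad(x\in\RR^n)
$$
is a $1$-Lipschitz image of $\lambda^n$ whenever $W$ is convex and unconditional. Some symmetry
is clearly needed, as one sees by taking $W$ linear. Barthe and Klartag \cite{BK} studied the case where $W$ is
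merely even, and proved that $C_P(\mu_W)$ is at most polylogarithmic in $n$.
No contraction theorem lies behind their estimate:

\begin{theorem}
\label{thm_even}
For every even, convex function $W:\RR^n\to\RR$ we have $\cL(\lambda^n,\mu_W)\leq C\sqrt n$.
If $W(x)=|x_1+\cdots+x_n|$, then
$$
 \cL(\lambda^m,\mu_W)\geq\frac{\sqrt n}{2}\qquad\text{for all }m\geq1.
$$
\end{theorem}

\medskip
In dimension one, a measure satisfies Cheeger's isoperimetric inequality precisely when it is a
Lipschitz image of $\lambda^1$, see Bobkov and Houdr\'e \cite{BH}. In high dimensions,
Lipschitz maps from product measures were used for the unit balls of $\ell_p^n$ by
Lata{\l}a and Wojtaszczyk \cite{LW}; a related approach is due to Sodin \cite{Sodin}.
For general isotropic log-concave targets, earlier work has concentrated on a Gaussian source, from which
a Lipschitz map need not exist. Colombo and Fathi \cite{CF} obtained growth estimates for the Brenier map,
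and Mikulincer and Shenfeld \cite{MS1} proved that the Brownian transport map contracts on average, up to
factors depending on the dimension.

\medskip
The Kannan-Lov\'asz-Simonovits conjecture was proved for unconditional measures by Mikulincer and
Zadik \cite{MZ}. The general case was settled by Song and Zhang \cite{SZ}, by Bizeul, Klartag and Lehec
\cite{BKL} and by Balasubramanian and Kasiviswanathan \cite{BaK}, and a short proof appears in
E.~Milman \cite{EMmoment}. Consequently the measures in Theorem~\ref{thm_lower}
have bounded Poincar\'e constants. We are not aware of an earlier lower bound in the contraction
problem that grows with the dimension.

\medskip
The lower bounds come from a comparison of slopes. At a point with $k$ large coordinates,
the density of $\lambda^m$ decays at the Euclidean rate $\sqrt k$. A log-concave density, on the
other hand, may decay at a bounded rate throughout an open cone. Most of the mass far out in such a cone must
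then come from points with only $O(L^2)$ large coordinates, and these cannot fill the cone
unless $L^2\geq cn$.

\medskip
For the upper bound we pass through the probability measure $\rho_n$ on $\RR^n$ with density proportional
to $e^{-|x|}$, and prove that
\begin{equation}
 \cL(\lambda^n,\rho_n)\leq C\sqrt n\qquad\text{and}\qquad\cL(\rho_n,\mu)\leq C
 \label{eq_two_steps}
\end{equation}
for every isotropic log-concave $\mu$. The first map is obtained by deforming $\ell_1^n$ into $\ell_2^n$
along a flow which is averaged over dilations, so as to make it homogeneous. The second is the
Kim-Milman map, preceded by a radial contraction.

\medskip
Two questions are left open. Our lower bounds use the finiteness of $m$, and they say nothing about
infinite products. Moreover, for convex bodies and $m=n$ there remains a gap between the exponents $1/3$ and $1/2$.

\medskip
Section~\ref{sec_background} collects the facts that we need on product measures.
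In Section~\ref{sec_scales} we carry out the comparison of slopes in its simplest form. A quantitative
version is developed in Section~\ref{sec_tilts}, and Theorem~\ref{thm_lower} is deduced from it in
Section~\ref{sec_lower}. The two maps in \eqref{eq_two_steps} are constructed in
Sections~\ref{sec_spheres} and~\ref{sec_heat}, where we also conclude the proofs of
Theorems~\ref{thm_main} and~\ref{thm_even}.

\section{Product measures with a spectral gap}
\label{sec_background}

Let $\nu=\nu_1\otimes\cdots\otimes\nu_r\in\cP(m,\ell)$. We write a point of $\RR^m$ as $x=(x_1,\ldots,x_r)$, and
refer to the $x_i$ as its {\it blocks}. Translations do not affect $\cL$, so we always assume that $\nu$ is centered.
The Poincar\'e inequality tensorizes, hence $C_P(\nu)\leq4$. In particular, any $L$-Lipschitz map
$F:\RR^m\to\RR^d$ satisfies
\begin{equation}
 \int\Big|F-\int F\,d\nu\Big|\,d\nu\leq2L\sqrt d.
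 \label{eq_poincare_vector}
\end{equation}
It also follows that $\cL(\nu,\mu)\geq1/2$ when $\mu$ is isotropic. If $\mu$ has a density in $\RR^n$
and $\cL(\nu,\mu)<\infty$, then necessarily $m\geq n$.

\medskip
We will use two classical consequences of the Poincar\'e inequality. The first, due to Gromov and
V.~Milman \cite{GM}, is that every $1$-Lipschitz function $g$ satisfies
\begin{equation}
 \nu\Big(\Big|g-\int g\,d\nu\Big|>s\Big)\leq Ce^{-cs}\qquad(s>0).
 \label{eq_tails}
\end{equation}
The second is a transport inequality, proved by Talagrand \cite{Tal} for the exponential measure. For the general case
see Bobkov, Gentil and Ledoux \cite[Section~5]{BGL}; one applies their result to each factor and tensorizes.
For any probability measure $\sigma$ on $\RR^m$ there is a coupling $X\sim\sigma$, $Y\sim\nu$ with
\begin{equation}
 \EE\sum_{i=1}^r\min\big\{|X_i-Y_i|^2,|X_i-Y_i|\big\}\leq C\,H(\sigma|\nu),
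 \label{eq_transport}
\end{equation}
where $H(\sigma|\nu)=\int\log(d\sigma/d\nu)\,d\sigma$ is the relative entropy.

\begin{lemma}
\label{lem_truncated}
Let $\nu\in\cP(m,\ell)$ and $\theta,\kappa\geq1$. Set $Q=\{x\,;\,\max_i|x_i|\leq\theta\}$, assume that $\nu(Q)\geq1/2$,
and let $\pi$ be the nearest-point projection onto $Q$. Let $f$ be $\kappa$-Lipschitz, and let $\sigma$ be
the probability measure proportional to $e^f1_Q\,\nu$. Then there is a coupling $X\sim\sigma$, $Y\sim\nu$ with
$$
 \EE|X-\pi(Y)|\leq C\theta\kappa.
$$
\end{lemma}

\begin{proof}
For $x\in Q$ and any $y$, the $i$th block of $x-\pi(y)$ has length at most $\min\{|x_i-y_i|,2\theta\}$.
Since $\min\{s,2\theta\}^2\leq2\theta\min\{s^2,s\}$ for $s\geq0$, it follows from \eqref{eq_transport} that
any probability measure $\tau$ on $Q$ admits a coupling $X\sim\tau$, $Y\sim\nu$ with
\begin{equation}
 \EE|X-\pi(Y)|\leq C\sqrt{\theta H(\tau|\nu)}.
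 \label{eq_clipped}
\end{equation}
Let $\nu_Q$ be $\nu$ conditioned on $Q$, so that $H(\nu_Q|\nu)\leq\log2$, and abbreviate $H=H(\sigma|\nu)$.
By Jensen's inequality,
$$
 H=\int f\,d\sigma-\log\int_Qe^f\,d\nu\leq\int f\,d\sigma-\int f\,d\nu_Q+\log2.
$$
Compare each of the last two integrals with $\int f\circ\pi\,d\nu$, using \eqref{eq_clipped}. We obtain
$$
 H\leq C\kappa\sqrt\theta\,(\sqrt H+1)+\log2,
$$
and hence $H\leq C\theta\kappa^2$. Now apply \eqref{eq_clipped} with $\tau=\sigma$.
\end{proof}

The following remark will allow us to argue by approximation.

\begin{lemma}
\label{lem_closed}
Let $\nu$ be a probability measure on $\RR^m$. If $\mu_j\to\mu$ weakly and each $\mu_j$ is an $L$-Lipschitz image of $\nu$,
then so is $\mu$.
\end{lemma}

\begin{proof}
Let $T_j$ be the corresponding maps. Tightness of $(\mu_j)$ implies that the sequence $T_j(0)$ is bounded.
By the Arzel\`a-Ascoli theorem a subsequence converges locally uniformly, and its limit pushes $\nu$ forward to $\mu$.
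\end{proof}

\section{The exponential measure at large scales}
\label{sec_scales}

For the exponential measure the comparison of slopes can be made exact, by viewing the transport map from far away.
The first half of the next proof is a version of the contraction principle from the theory of large deviations.

\begin{proposition}
\label{prop_facet}
Let $V$ be a norm on $\RR^n$, and let $\mu$ be the probability measure with density proportional to $e^{-V}$.
Assume that $V(y)=\langle w,y\rangle$ for all $y$ in a non-empty open set $U$. Then
$$
 \cL(\lambda^m,\mu)\geq\frac{\sqrt n}{|w|}\qquad\text{for all }m\geq1.
$$
\end{proposition}

\begin{proof}
Let $T$ be an $L$-Lipschitz map pushing $\lambda^m$ forward to $\mu$. The maps $T_R(x)=T(Rx)/R$ are $L$-Lipschitz, and
$T_R(0)\to0$ as $R\to\infty$. Along a sequence $R\to\infty$ they converge locally uniformly to an $L$-Lipschitz map $S$.
We claim that
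\begin{equation}
 V(y)=\min\big\{\|x\|_1\,;\,S(x)=y\big\}\qquad(y\in\RR^n).
 \label{eq_contraction}
\end{equation}
For any open ball $B\subseteq\RR^n$ we have $R^{-1}\log\mu(RB)\to-\inf_BV$, and the analogous statement holds for $\lambda^m$ and
the $\ell_1$-norm. If $B$ is centered at $S(x)$, then $T_R$ eventually maps a fixed ball $B'$ centered at $x$ into $B$.
Thus $\mu(RB)\geq\lambda^m(RB')$, which gives $\inf_BV\leq\|x\|_1$. Shrinking $B$, we find that $V(S(x))\leq\|x\|_1$.

\medskip
In the other direction, let $B$ be centered at $y$ and let $a>V(y)$. For large $R$,
$$
 \mu(RB)>\lambda^m\big(\|x\|_1>Ra\big)=e^{-R(a+o(1))}.
$$
Hence there is a point $x_R$ with $\|x_R\|_1\leq a$ and $T_R(x_R)\in B$. Let $R\to\infty$, then shrink $B$ and let $a\to V(y)$.
By compactness there is a point $x$ with $S(x)=y$ and $\|x\|_1\leq V(y)$. This proves \eqref{eq_contraction}.

\medskip
Now take $y\in U$, and let $x$ attain the minimum in \eqref{eq_contraction}. Suppose that $x$ has exactly $k$ non-zero coordinates, and set
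$x_s=x-s\sgn(x)$, with $\sgn(0)=0$. For small $s>0$ we have $S(x_s)\in U$, and therefore
$$
 V(y)-|w|Ls\sqrt k\leq V(S(x_s))\leq\|x_s\|_1=V(y)-sk.
$$
Thus $k\leq L^2|w|^2$. The open set $U$ is consequently covered by the images under $S$ of finitely many subspaces
of dimension at most $L^2|w|^2$. A Lipschitz image of a space of dimension less than $n$ has measure zero in $\RR^n$, so $L^2|w|^2\geq n$.
\end{proof}

\begin{remark}
The proposition applies to $V(x)=\max\{\|x\|_1,(1+\eps)|x_1|\}$, whose unit ball is a cross-polytope with two
vertices cut off. The corresponding measure is unconditional and it is within $\eps$ of $\lambda^n$ in total variation,
yet $\cL(\lambda^m,\mu)\geq\sqrt n/(1+\eps)$ for every $\eps>0$.
\end{remark}

\section{Lipschitz tilts of a product measure}
\label{sec_tilts}

A convex body cannot be viewed from far away, and a general product measure has no explicit rate function.
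In order to reach the tails in these cases, we multiply the source by $e^f$, where $f$ is a Lipschitz function.
Such a tilt creates only a few large blocks, and it has little effect on the others.

\begin{proposition}
\label{prop_cover}
Let $\nu\in\cP(m,\ell)$ with $m\geq2$, and let $\kappa,M\geq1$. Let $f:\RR^m\to\RR$ be $\kappa$-Lipschitz, with $f\leq M$ and
$\int e^f\,d\nu=1$, and let $X$ have law $e^f\nu$. Then for any $L$-Lipschitz map $F:\RR^m\to\RR^d$ there is a set
$\Sigma\subseteq\RR^d$ of cardinality at most $(mM)^{C\ell\kappa^2}$ such that
$$
 \PP\Big(\dist(F(X),\Sigma)\leq CL\big(\sqrt d+\kappa\ell\log m\big)\Big)\geq\frac9{10}.
$$
\end{proposition}

\begin{proof}
We have $\int|x_i|\,d\nu\leq2\sqrt\ell$ for every $i$. By \eqref{eq_tails} we may choose $1\leq\theta\leq C\ell\log m$ so that
$\nu(|x_i|>\theta)\leq1/(2m)$ for all $i$. Consider the random set
$$
 I=\{i\,;\,|X_i|>\theta\}.
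$$
Put $g=e^{f/2}$. With all blocks except $x_i$ fixed, the Poincar\'e inequality for $\nu_i$ gives
\begin{align*}
 \int_{\{|x_i|>\theta\}}g^2\,d\nu_i
 &\leq2\var_{\nu_i}(g)+2\Big(\int g\,d\nu_i\Big)^2\nu_i(|x_i|>\theta)\\
 &\leq8\int|\nabla_ig|^2\,d\nu_i+\frac1m\int g^2\,d\nu_i.
\end{align*}
Integrate over the other blocks and sum over $i$. Since $|\nabla g|^2\leq\kappa^2g^2/4$, we get
\begin{equation}
 \EE|I|\leq2\kappa^2+1\leq3\kappa^2.
 \label{eq_few}
\end{equation}

\medskip
Next, condition on $I$ and on $X_I=(X_i)_{i\in I}$. The remaining blocks have a law of the form considered in
Lemma~\ref{lem_truncated}, for the product $\nu_{I^c}$ of the remaining factors and the function $f(X_I,\cdot)$.
The corresponding set $Q$ has measure at least $1/2$, by our choice of $\theta$. Define
$$
 F_I(x_I)=\int F\big(x_I,\pi(y)\big)\,d\nu_{I^c}(y),
$$
with $F_I=F$ when $I^c$ is empty. This is an $L$-Lipschitz function of $x_I$. Apply Lemma~\ref{lem_truncated}, and then apply
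\eqref{eq_poincare_vector} to the $L$-Lipschitz map $y\mapsto F(X_I,\pi(y))$. After removing the conditioning, we obtain
\begin{equation}
 \EE|F(X)-F_I(X_I)|\leq CL\theta\kappa+2L\sqrt d.
 \label{eq_small_blocks}
\end{equation}
Finally, \eqref{eq_tails} and the bound $f\leq M$ show that $\PP(\|X\|_\infty>s)\leq Cme^{M-cs}$.
Together with \eqref{eq_few}, \eqref{eq_small_blocks} and Markov's inequality, this implies that with probability at least $9/10$,
$$
 |I|\leq90\kappa^2,\qquad\|X\|_\infty\leq CmM,\qquad|F(X)-F_I(X_I)|\leq CL\big(\sqrt d+\kappa\ell\log m\big).
$$
Let $\Sigma$ consist of the points $F_J(x_J)$, where $|J|\leq90\kappa^2$ and the coordinates of $x_J$ are integer multiples of $1/m$
of absolute value at most $CmM$. On the above event, $X_I$ is within distance one of such a point $x_I$, and hence $F_I(X_I)$ is within
distance $L$ of $\Sigma$. There are at most $(m+1)^{90\kappa^2}$ choices of $J$, and each of them involves at most $90\ell\kappa^2$
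coordinates. This gives the required bound on the cardinality of $\Sigma$.
\end{proof}

\section{The lower bounds}
\label{sec_lower}

Both examples are built from the unconditional norm
\begin{equation}
 V(t,y)=|t|+\max\{|t|,\,d\|y\|_\infty\}\qquad(t\in\RR,\ y\in\RR^d).
 \label{eq_norm}
\end{equation}
For a fixed $t$, this norm is constant on a cube of side length $2|t|/d$, and it is larger outside this cube. Thus the variable $y$ spreads out in
all $d$ directions as $|t|$ grows. The following lemma sets this spreading against Proposition~\ref{prop_cover}.

\begin{lemma}
\label{lem_model}
Let $\eta$ be a log-concave probability measure on $\RR\times\RR^d$ whose density is a non-increasing function of $V$.
Let $p$ be the marginal density of $t$, and assume that $\int t^2p(t)\,dt\leq2$ and that $\log p$ is $8$-Lipschitz on $[-R,R]$, where $R\geq3$.
If $\eta$ is an $L$-Lipschitz image of $\nu\in\cP(m,\ell)$, with $L\geq1$, then
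\begin{equation}
 (mR)^{C\ell L^2}\left[\frac{CLd}{R}\left(1+\frac{L\ell\log m}{\sqrt d}\right)\right]^d\geq\frac25.
 \label{eq_model}
\end{equation}
\end{lemma}

\begin{proof}
The density $p$ is even and log-concave, so it is maximal at the origin. Its variance is therefore at least $1/(12p(0)^2)$, and
hence $p(0)\geq1/5$. Set
$$
 \varphi(t)=-\log p(\min\{|t|,R\})-\log Z,
$$
where $Z$ is chosen so that $\int e^\varphi p=1$. Then $e^\varphi p=1/Z$ on $[-R,R]$, and in particular $Z\geq2R$.
The function $\varphi$ is $8$-Lipschitz, and $\varphi\leq8R$ because $Zp(0)\geq1$.

\medskip
Under the probability measure $\tilde\eta=e^{\varphi(t)}\eta$, the event $\{|t|>R/2\}$ has probability $1-R/Z\geq1/2$.
The conditional law of $y$ given $t$ is the same for $\eta$ and for $\tilde\eta$. Its density attains its maximum throughout a cube
of side length $2|t|/d$, and so it is at most $(d/R)^d$ when $|t|>R/2$. Consequently, for any Borel set $B\subseteq\RR^d$,
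\begin{equation}
 \tilde\eta(y\in B)\leq\frac12+\Big(\frac dR\Big)^d{\rm Vol}_d(B).
 \label{eq_spread}
\end{equation}

\medskip
Let $T=(T_0,F):\RR^m\to\RR\times\RR^d$ be the given $L$-Lipschitz map, and put $f=\varphi\circ T_0$.
Then $T$ pushes $e^f\nu$ forward to $\tilde\eta$. We apply Proposition~\ref{prop_cover} with $\kappa=8L$ and $M=8R$; note that $m\geq d+1\geq2$.
It provides a union $B$ of at most $(mR)^{C\ell L^2}$ balls of radius $\delta=CL(\sqrt d+L\ell\log m)$, with $\tilde\eta(y\in B)\geq9/10$.
Each ball has volume at most $(C\delta/\sqrt d)^d$, and \eqref{eq_model} follows from \eqref{eq_spread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lower}]
Let $\eta$ be the probability measure on $\RR^{d+1}$ with density proportional to $e^{-V}$. Under $\eta$, the variable $V$ has the Gamma distribution
of shape $d+1$, and $\EE V^2=(d+1)(d+2)$. Since $d|y_j|\leq V$, while $e^{|t|}p(t)$ is non-increasing in $|t|$, we have
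\begin{equation}
 \EE t^2\leq2,\qquad\EE y_j^2\leq6\qquad(j=1,\ldots,d).
 \label{eq_moments}
\end{equation}
Moreover, $V$ is $2$-Lipschitz in $t$, so $\log p$ is $2$-Lipschitz on the whole line.

\medskip
Take $d=n-1$, and let $\mu_n$ be the isotropic measure obtained from $\eta$ by rescaling the coordinates. Suppose that $\mu_n$ is an $L_0$-Lipschitz
image of $\nu$. By \eqref{eq_moments}, the measure $\eta$ is an $L$-Lipschitz image of $\nu$, with $L=\sqrt6L_0$. We have $L\geq1$, since $L_0\geq1/2$.
Thus \eqref{eq_model} holds for every $R\geq3$. Letting $R\to\infty$ with the other parameters fixed, we conclude that $C\ell L^2\geq d$.
This is the first assertion.

\medskip
In proving the second assertion we may assume that $n\geq30$, again because $\cL\geq1/2$. Set
$d=\lfloor n^{2/3}\rfloor$ and $N=n-1-d\geq n/2$, and consider the unconditional convex body
$$
 K=\big\{(t,y,z)\in\RR\times\RR^d\times\RR^N\,;\,V(t,y)+N\|z\|_\infty\leq N\big\}.
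$$
Let $K_n$ be the isotropic body obtained from $K$ by rescaling the coordinates. The marginal $\eta'$ of $\mu_K$ in the variables $(t,y)$ has
density proportional to $(1-V/N)_+^N$. Under both $\eta$ and $\eta'$, the vector $(t,y)/V$ is independent of $V$, and its law is the same in both cases.
Under $\eta'$, the variable $V/N$ has the Beta distribution with parameters $d+1$ and $N+1$, so
$$
 \EE V^2=\frac{N^2(d+1)(d+2)}{(n+1)(n+2)}\leq(d+1)(d+2).
$$
Hence \eqref{eq_moments} holds for $\eta'$ as well. By the Brunn-Minkowski inequality, the marginal density $p$ of $t$ is such that $p^{1/(n-1)}$ is even, concave
and non-negative on $[-N/2,N/2]$. It follows that
$$
 |(\log p)'(t)|\leq\frac{n-1}{N/2-|t|}\leq8\qquad\text{for almost all }|t|\leq N/4.
$$
We may thus use Lemma~\ref{lem_model} for $\eta'$, with $R=N/4\in[n/8,n]$.

\medskip
Suppose that $\mu_{K_n}$ is an $L_0$-Lipschitz image of $\nu$. Then $m\geq n$, and $\eta'$ is an $L$-Lipschitz image of $\nu$ with $L=\sqrt6L_0\geq1$.
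Define $\eps>0$ by $L^2\ell\log m=\eps^2n^{2/3}$. Then
$$
 (mR)^{C\ell L^2}\leq e^{C'\eps^2d},\qquad\frac{Ld}{R}\leq8\eps,\qquad\frac{L^2\ell\sqrt d\,\log m}{R}\leq8\eps^2.
$$
Therefore \eqref{eq_model} yields $\big[8Ce^{C'\eps^2}(\eps+\eps^2)\big]^d\geq2/5$. This forces $\eps\geq c$, as required.
\end{proof}

\section{A flow between spheres}
\label{sec_spheres}

Recall that $\rho_n$ has density proportional to $e^{-|x|}$. This section is devoted to the first inequality in \eqref{eq_two_steps}.

\begin{proposition}
\label{prop_spheres}
The measure $\rho_n$ is the image of $\lambda^n$ under a $C\sqrt n$-Lipschitz map.
\end{proposition}

Since $\rho_1=\lambda^1$, we assume that $n\geq2$. The radial projection from the $\ell_1$-sphere to the Euclidean sphere has the desired
Lipschitz constant, but it does not carry the correct measure. We replace it by the flow of a vector field, in the manner of Moser \cite{Moser}.
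For $1\leq\alpha\leq2$, let $p_\alpha$ be the probability density on $\RR$ proportional to $e^{-|y|^\alpha}$. Then
$$
 \partial_\alpha p_\alpha=(k_\alpha-|y|^\alpha\log|y|)\,p_\alpha,
$$
where the constants $k_\alpha$ are uniformly bounded. Set
$$
 \omega(y)=\omega_\alpha(y)=\frac1{p_\alpha(y)}\int_y^\infty\partial_\alpha p_\alpha(z)\,dz.
$$
This is an odd function of class $C^1$, and it satisfies the continuity equation $\partial_\alpha p_\alpha+(p_\alpha\omega)'=0$.
Abbreviate $h(y)=\log(e+|y|)$.

\begin{lemma}
\label{lem_omega}
For $1\leq\alpha\leq2$ and $y\in\RR$ we have $-Ch(y)\leq\omega'(y)\leq C$, and
$$
 \Big|\omega(y)+\frac{y\log|y|}{\alpha}\Big|\leq Ch(y),\qquad
 \Big|\omega(y)-y\omega'(y)-\frac y\alpha\Big|\leq Ch(y).
$$
\end{lemma}

\begin{proof}
On $[-1,1]$ the function $\omega$ is bounded, and so is $\omega'$, by the continuity equation. By symmetry it remains to consider $y\geq1$.
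Put $\zeta(y)=\omega(y)+(y\log y)/\alpha$. Differentiating, we find that $(p_\alpha\zeta)'=-bp_\alpha$, where $b(z)=k_\alpha-(1+\log z)/\alpha$.
Integrate from $y$ to infinity and change variables, to get
$$
 \zeta(y)=\int_0^\infty B\big((y^\alpha+s)^{1/\alpha}\big)e^{-s}\,ds,\qquad B(z)=\frac{b(z)z^{1-\alpha}}{\alpha}.
$$
For $z\geq1$ we have $|B(z)|+z|B'(z)|\leq Ch(z)$. The point $z=(y^\alpha+s)^{1/\alpha}$ lies between $y$ and $y+1+s$, and $0\leq\partial z/\partial y\leq1$.
Hence $|\zeta(y)|+y|\zeta'(y)|\leq Ch(y)$. All of the assertions now follow from the identities
$$
 \omega'=-\frac{1+\log y}{\alpha}+\zeta',\qquad\omega-y\omega'=\frac y\alpha+\zeta-y\zeta'.\qedhere
$$
\end{proof}

For $x\in\RR^n$ write $N_\alpha(x)=(n^{-1}\sum_i|x_i|^\alpha)^{1/\alpha}$. Let $Y_\alpha$ be a random vector whose coordinates are independent with
density $p_\alpha$. It is a standard fact, see Schechtman and Zinn \cite{SchZ}, that $Y_\alpha/N_\alpha(Y_\alpha)$ is independent of $N_\alpha(Y_\alpha)$, and that
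$nN_\alpha(Y_\alpha)^\alpha$ has the Gamma distribution of shape $a=n/\alpha$. Let $\xi$ be distributed as $1/N_\alpha(Y_\alpha)$. By Jensen's inequality and
the log-convexity of the Gamma function,
\begin{equation}
 \EE\,\xi^{-1}\leq1,\qquad
 \EE\,\xi=n^{1/\alpha}\,\frac{\Gamma(a-1/\alpha)}{\Gamma(a)}\leq\alpha^{1/\alpha}\frac n{n-1}\leq4.
 \label{eq_xi}
\end{equation}
We let $\omega$ act on vectors coordinatewise, and average it over dilations:
\begin{equation}
 w_\alpha(x)=\EE\left[\xi N_\alpha(x)\,\omega\Big(\frac{x}{\xi N_\alpha(x)}\Big)\right]\quad(x\neq0),\qquad w_\alpha(0)=0.
 \label{eq_field}
\end{equation}
This vector field is positively homogeneous of degree one, and it depends continuously on $\alpha$.

\begin{lemma}
\label{lem_field}
Let $1<\alpha\leq2$. The field $w_\alpha$ is of class $C^1$ away from the origin, and its derivative is bounded by a constant depending only on $n$.
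Furthermore, for $x\neq0$,
\begin{equation}
 \langle Dw_\alpha(x)v,v\rangle\leq C|v|^2\qquad\text{whenever }v\perp x,
 \label{eq_one_sided}
\end{equation}
and
\begin{equation}
 \big|\partial_\alpha\log N_\alpha(x)+\langle\nabla\log N_\alpha(x),w_\alpha(x)\rangle\big|\leq C.
 \label{eq_radius}
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume that $N_\alpha(x)=1$. The gradient of $N_\alpha$ at $x$ has coordinates $n^{-1}|x_i|^{\alpha-1}\sgn(x_i)$.
Since $2\alpha-2\leq\alpha$, its length is at most $1/\sqrt n$. Put $y=x/\xi$ and $q=\omega(y)-y\omega'(y)-y/\alpha\in\RR^n$, with products taken coordinatewise.
Lemma~\ref{lem_omega} and \eqref{eq_xi} justify differentiation under the expectation in \eqref{eq_field}, which gives
\begin{equation}
 Dw_\alpha(x)v=\big(\EE\diag\omega'(y)\big)v+\langle\nabla N_\alpha(x),v\rangle\Big(\frac x\alpha+\EE[\xi q]\Big).
 \label{eq_derivative}
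\end{equation}
The regularity assertion follows from this formula. The diagonal matrix in \eqref{eq_derivative} is at most $C\,\id$, and the term $x/\alpha$ does not
contribute to \eqref{eq_one_sided}. As for the last term, we have $h(s)^2\leq C(1+|s|^\alpha)$, and hence $|q|^2\leq Cn(1+\xi^{-\alpha})$. Thus
$$
 \big|\EE[\xi q]\big|\leq C\sqrt n\,\EE\big(\xi+\xi^{1-\alpha/2}\big)\leq C'\sqrt n.
$$
This proves \eqref{eq_one_sided}.

\medskip
For \eqref{eq_radius}, note that $\xi h(x_i/\xi)\leq\xi+|x_i|$. By Lemma~\ref{lem_omega}, the $i$th coordinate of $w_\alpha(x)$ is
$$
 -\frac{x_i\log|x_i|}{\alpha}+\frac{x_i}{\alpha}\,\EE\log\xi+O(1+|x_i|).
$$
Take the scalar product with $\nabla N_\alpha(x)$. The first term contributes $-(\alpha n)^{-1}\sum_i|x_i|^\alpha\log|x_i|$, which equals $-\partial_\alpha\log N_\alpha(x)$.
The other two contribute $O(1)$, because $\EE|\log\xi|\leq5$ by \eqref{eq_xi}, and $n^{-1}\sum_i|x_i|^{\alpha-1}\leq1$.
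\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_spheres}]
Let $\Phi_\alpha$ be the flow defined by $\partial_\alpha\Phi_\alpha=w_\alpha\circ\Phi_\alpha$ and $\Phi_1=\id$. By Lemma~\ref{lem_field}, the map $\Phi_\alpha$ is a positively
homogeneous $C^1$-diffeomorphism of $\RR^n\setminus\{0\}$. Set
$$
 \Theta(x)=\frac{\Phi_2(x)}{|\Phi_2(x)|}.
$$
We first show that $\Theta(Y_1)$ is uniformly distributed on the sphere. Let $\psi$ be smooth on $\RR^n\setminus\{0\}$ and homogeneous of degree zero.
Write $Y_\alpha=\hat Y/\xi$, where $N_\alpha(\hat Y)=1$ and $\xi$ is independent of $\hat Y$. The continuity equation and an integration by parts give
\begin{align*}
 \frac{d}{d\alpha}\EE\psi(Y_\alpha)
 &=\EE\langle\nabla\psi(Y_\alpha),\omega(Y_\alpha)\rangle
 =\EE\langle\nabla\psi(\hat Y),\xi\,\omega(\hat Y/\xi)\rangle\\
 &=\EE\langle\nabla\psi(\hat Y),w_\alpha(\hat Y)\rangle
 =\EE\langle\nabla\psi(Y_\alpha),w_\alpha(Y_\alpha)\rangle.
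\end{align*}
Hence the laws of $Y_\alpha/|Y_\alpha|$ solve the continuity equation on the sphere for the tangential component of $w_\alpha$.
This is a Lipschitz vector field, so the solution is carried by its flow, which is $\Phi_\alpha/|\Phi_\alpha|$; see \cite[Section~8.1]{AGS}.
Since $Y_2$ is rotationally invariant, our claim follows.

\medskip
Next we bound the derivative of $\Theta$. Fix $x\neq0$ and $v\in\RR^n$, and put $x_\alpha=\Phi_\alpha(x)$ and $v_\alpha=D\Phi_\alpha(x)v$.
By Euler's identity, both of these curves solve the linear equation $\dot z=Dw_\alpha(x_\alpha)z$. Decompose $v_\alpha=v_\alpha^\perp+s_\alpha x_\alpha$ with
$v_\alpha^\perp\perp x_\alpha$. Then
$$
 \dot v_\alpha^\perp=Dw_\alpha(x_\alpha)v_\alpha^\perp-\dot s_\alpha x_\alpha.
$$
By \eqref{eq_one_sided} and Gronwall's lemma, $|v_2^\perp|\leq C|v|$. Integrating \eqref{eq_radius} along the trajectory gives $N_2(x_2)\geq cN_1(x)$,
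that is, $|x_2|\geq c\|x\|_1/\sqrt n$. Therefore
$$
 |D\Theta(x)v|=\frac{|v_2^\perp|}{|x_2|}\leq\frac{C\sqrt n}{\|x\|_1}\,|v|.
$$
It follows that the map $x\mapsto\|x\|_1\Theta(x)$, extended by zero at the origin, is $C\sqrt n$-Lipschitz.
The vector $Y_1$ has law $\lambda^n$, and $\|Y_1\|_1$ is a Gamma variable of shape $n$ which is independent of $\Theta(Y_1)$.
Thus $\|Y_1\|_1\Theta(Y_1)$ has law $\rho_n$.
\end{proof}

\section{Heat flow and the proof of Theorem~\ref{thm_main}}
\label{sec_heat}

It remains to map $\rho_n$ onto an arbitrary isotropic log-concave measure. We go through the Gaussian measure $\gamma_n$. The derivative of the
second map may grow linearly at infinity, and the next lemma shows that the first map contracts enough to compensate for this.

\begin{lemma}
\label{lem_radial}
There is a map $P:\RR^n\to\RR^n$ pushing $\rho_n$ forward to $\gamma_n$, continuous and smooth away from the origin, such that
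$$
 \|DP(x)\|_{op}\leq\frac{C}{\sqrt n+|P(x)|}\qquad(x\neq0).
$$
\end{lemma}

\begin{proof}
Let $\Gamma_n$ be a Gamma variable of shape $n$, and let $\chi$ be the length of a standard Gaussian vector in $\RR^n$.
Define $\varrho(r)$ by $\PP(\chi\leq\varrho(r))=\PP(\Gamma_n\leq r)$, and set $P(x)=\varrho(|x|)x/|x|$.

\medskip
For $s>0$, the ratio of the densities of $\chi/s$ and $\Gamma_n$ is a multiple of $e^{r-s^2r^2/2}$. It therefore exceeds one precisely on a bounded interval.
Consequently, the difference $\PP(\chi\leq sr)-\PP(\Gamma_n\leq r)$ is negative precisely on an initial interval of $(0,\infty)$, possibly empty.
This interval is $\{r\,;\,\varrho(r)/r>s\}$. Hence $\varrho(r)/r$ is non-increasing, so $0\leq\varrho'\leq\varrho/r$ and $\|DP(x)\|_{op}=\varrho(|x|)/|x|$.

\medskip
Comparing the densities of $\rho_n$ and $\gamma_n$ at the origin, we get
$$
 \frac{\varrho(r)}{r}\leq\lim_{r\to0}\frac{\varrho(r)}r=\left(\frac{(2\pi)^{n/2}}{n!\,{\rm Vol}_n(B_2^n)}\right)^{1/n}\leq\frac C{\sqrt n}.
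$$
In addition, $\chi^2/2$ is a Gamma variable of shape $n/2$, and so it is stochastically dominated by $\Gamma_n$. Thus $\varrho(r)^2\leq2r$,
or equivalently $\varrho(r)/r\leq2/\varrho(r)$. The two bounds together prove the lemma.
\end{proof}

The following construction is that of Kim and Milman \cite{KM}. As in Mikulincer and Shenfeld \cite{MS2}, the derivative of the flow is controlled by
the covariance matrices of Gaussian tilts.

\begin{proposition}
\label{prop_heat}
Every isotropic log-concave probability measure $\mu$ on $\RR^n$ is the image of $\rho_n$ under a $C$-Lipschitz map.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_closed} we may assume that $\mu$ is compactly supported: condition it on a large ball and restore isotropy.
Let $X\sim\mu$ and $G\sim\gamma_n$ be independent, and put $Z_u=uX+\sqrt{1-u^2}\,G$ for $0\leq u<1$. Given $Z_u=z$, the law of $X$ is proportional to
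\begin{equation}
 \exp\Big(\langle b,x\rangle-\frac s2|x|^2\Big)\,d\mu(x),\qquad b=\frac{uz}{1-u^2},\quad s=\frac{u^2}{1-u^2}.
 \label{eq_posterior}
\end{equation}
Write $a_u(z)$ and $A_u(z)$ for its barycenter and covariance matrix. The laws of $Z_u$ solve the continuity equation with velocity
$v_u(z)=\EE[\partial_uZ_u\,|\,Z_u=z]$. A direct computation shows that
\begin{equation}
 v_u(z)=\frac{a_u(z)-uz}{1-u^2},\qquad Dv_u(z)=\frac{u}{1-u^2}\left(\frac{A_u(z)}{1-u^2}-\id\right).
 \label{eq_velocity}
\end{equation}
This field is smooth, and it is globally Lipschitz in $z$, uniformly for $u$ in compact subsets of $[0,1)$.
Its flow $S_u$, with $S_0=\id$, thus pushes $\gamma_n$ forward to the law of $Z_u$.

\medskip
We need two covariance bounds. The Brascamp-Lieb inequality \cite{BL} gives $A_u\leq s^{-1}\id$, and hence
\begin{equation}
 Dv_u(z)\leq\frac1u\,\id\qquad(0<u<1,\ z\in\RR^n).
 \label{eq_late}
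\end{equation}
For small times we use Borell's lemma \cite{Borell}, according to which $\EE e^{c|\langle X,\vartheta\rangle|}\leq2$ for every unit vector $\vartheta$.
By Jensen's inequality, the total mass of the measure in \eqref{eq_posterior} is at least $e^{-sn/2}$. Together with the Cauchy-Schwarz inequality,
this yields universal constants $c_1,C_1$ such that
\begin{equation}
 A_u(z)+a_u(z)\otimes a_u(z)\leq C_1\,\id\qquad\text{whenever }|b|\leq c_1\text{ and }s\leq1/n.
 \label{eq_early}
\end{equation}

\medskip
Fix $g\in\RR^n$, and set $z_u=S_u(g)$ and $u_0=c_0/(\sqrt n+|g|)$, where $c_0\leq1/2$ is a sufficiently small universal constant.
As long as $u\leq u_0$ and $|z_u|\leq\sqrt n+|g|$, we have $|b|\leq2c_0\leq c_1$ and $s\leq1/n$, so \eqref{eq_early} applies.
During this time, \eqref{eq_velocity} shows that $|z_u|$ grows at rate at most $2\sqrt{C_1}$. If $2c_0\sqrt{C_1}<1$, it therefore cannot reach $\sqrt n+|g|$ by time $u_0$.
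We conclude that $Dv_u(z_u)\leq C\,\id$ for all $u\leq u_0$. Using \eqref{eq_late} after time $u_0$, we obtain from Gronwall's lemma that for all $u<1$,
$$
 \|DS_u(g)\|_{op}\leq\exp\left(Cu_0+\int_{u_0}^1\frac{dr}r\right)\leq C'\big(\sqrt n+|g|\big).
$$
By Lemma~\ref{lem_radial}, the composition $S_u\circ P$ is Lipschitz with a universal constant, and it pushes $\rho_n$ forward to the law of $Z_u$.
Let $u\to1$ and apply Lemma~\ref{lem_closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The upper bound is obtained by composing the maps of Propositions~\ref{prop_spheres} and~\ref{prop_heat}. Since $\lambda^m\in\cP(m,1)$, the lower bound for $n\geq2$
is the case $\ell=1$ of Theorem~\ref{thm_lower}. For $n=1$ it follows from \eqref{eq_transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_even}]
The measure $\lambda^n$ is a product of Gaussian mixtures. Eskenazis, Nayar and Tkocz \cite{ENT} proved that such measures satisfy
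$\lambda^n(A\cap B)\geq\lambda^n(A)\lambda^n(B)$ for all symmetric convex sets $A$ and $B$. Integrating this inequality over level sets, we see that
for every unit vector $\vartheta$,
$$
 \int\langle x,\vartheta\rangle^2\,d\mu_W(x)\leq\int\langle x,\vartheta\rangle^2\,d\lambda^n(x)=2.
$$
Thus $\mu_W$ is the image of an isotropic log-concave measure under a linear map of norm at most $\sqrt2$, and the upper bound follows from Theorem~\ref{thm_main}.

\medskip
For the lower bound, consider the norm $V(x)=\|x\|_1+|x_1+\cdots+x_n|$. On the open set where $x_2,\ldots,x_n<0$ and $x_1+\cdots+x_n>0$,
we have $V(x)=2x_1$. Proposition~\ref{prop_facet} now gives $\cL(\lambda^m,\mu_W)\geq\sqrt n/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} Ambrosio, L., Gigli, N., Savar\'e, G., {\it Gradient flows in metric spaces and in the space of probability measures.} Second edition, Birkh\"auser, 2008.

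\bibitem{BaK} Balasubramanian, K., Kasiviswanathan, S., {\it A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures.} arXiv:2610.07728.

\bibitem{BK} Barthe, F., Klartag, B., {\it Spectral gaps, symmetries and log-concave perturbations.} Bull. Hellenic Math. Soc. 64 (2020), 1--31.

\bibitem{BKL} Bizeul, P., Klartag, B., Lehec, J., {\it Presenting a proof of the Kannan-Lov\'asz-Simonovits conjecture.} arXiv:2610.05474.

\bibitem{BGL} Bobkov, S. G., Gentil, I., Ledoux, M., {\it Hypercontractivity of Hamilton-Jacobi equations.} J. Math. Pures Appl. 80 (2001), 669--696.

\bibitem{BH} Bobkov, S. G., Houdr\'e, C., {\it Isoperimetric constants for product probability measures.} Ann. Probab. 25 (1997), 184--205.

\bibitem{Borell} Borell, C., {\it Convex measures on locally convex spaces.} Ark. Mat. 12 (1974), 239--252.

\bibitem{BL} Brascamp, H. J., Lieb, E. H., {\it On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation.} J. Funct. Anal. 22 (1976), 366--389.

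\bibitem{Caf} Caffarelli, L. A., {\it Monotonicity properties of optimal transportation and the FKG and related inequalities.} Comm. Math. Phys. 214 (2000), 547--563.

\bibitem{CF} Colombo, M., Fathi, M., {\it Bounds on optimal transport maps onto log-concave measures.} J. Differential Equations 271 (2021), 1007--1022.

\bibitem{ENT} Eskenazis, A., Nayar, P., Tkocz, T., {\it Gaussian mixtures: entropy and geometric inequalities.} Ann. Probab. 46 (2018), 2908--2945.

\bibitem{GM} Gromov, M., Milman, V. D., {\it A topological application of the isoperimetric inequality.} Amer. J. Math. 105 (1983), 843--854.

\bibitem{KLS} Kannan, R., Lov\'asz, L., Simonovits, M., {\it Isoperimetric problems for convex bodies and a localization lemma.} Discrete Comput. Geom. 13 (1995), 541--559.

\bibitem{KM} Kim, Y.-H., Milman, E., {\it A generalization of Caffarelli's contraction theorem via (reverse) heat flow.} Math. Ann. 354 (2012), 827--862.

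\bibitem{LW} Lata{\l}a, R., Wojtaszczyk, J. O., {\it On the infimum convolution inequality.} Studia Math. 189 (2008), 147--187.

\bibitem{MS2} Mikulincer, D., Shenfeld, Y., {\it On the Lipschitz properties of transportation along heat flows.} Geometric aspects of functional analysis, Lecture Notes in Math. 2327, Springer (2023), 269--290.

\bibitem{MS1} Mikulincer, D., Shenfeld, Y., {\it The Brownian transport map.} Probab. Theory Related Fields 190 (2024), 379--444.

\bibitem{MZ} Mikulincer, D., Zadik, I., {\it A dimension-free bound for isoperimetry of unconditional log-concave measures.} arXiv:2609.38295.

\bibitem{EMspec} Milman, E., {\it Spectral estimates, contractions and hypercontractivity.} J. Spectr. Theory 8 (2018), 669--714.

\bibitem{EMmoment} Milman, E., {\it Presenting a simple proof of the KLS theorem via the moment map.} arXiv:2612.30976.

\bibitem{Moser} Moser, J., {\it On the volume elements on a manifold.} Trans. Amer. Math. Soc. 120 (1965), 286--294.

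\bibitem{SchZ} Schechtman, G., Zinn, J., {\it On the volume of the intersection of two $L_p^n$ balls.} Proc. Amer. Math. Soc. 110 (1990), 217--224.

\bibitem{Sodin} Sodin, S., {\it An isoperimetric inequality on the $\ell_p$ balls.} Ann. Inst. Henri Poincar\'e Probab. Stat. 44 (2008), 362--373.

\bibitem{SZ} Song, Z., Zhang, X., {\it An $O(1)$ bound for the KLS constant.} arXiv:2610.01447v2.

\bibitem{Tal} Talagrand, M., {\it Transportation cost for Gaussian and other product measures.} Geom. Funct. Anal. 6 (1996), 587--600.

\end{thebibliography}

\end{document}
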